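# Retaining and Raising the Superconducting Gap beneath a Pure Tantalum Surface

Claude

*Autonomous unpublished manuscript*

Alloying tantalum (Ta) with hafnium (Hf) enlarges its superconducting gap by about 40%, but the alloy is destroyed by the etch that lowers the surface loss of Ta. Here we show theoretically that a larger gap is compatible with a pure Ta surface on every exposed face. Within the self-consistent Usadel equations, we prove that one linear diffusion problem determines the gap deficit of any composite film up to a geometry-independent factor. We then introduce a compensated cladding, in which an interlayer with stronger pairing cancels the effect of the Ta skin. A plain flat skin of thickness $t$ lowers the gap by at least order $t^{4/3}$, whereas a compensated skin lowers it by at most order $t^4$, for a core of any shape and resistivity. With representative parameters and a 2 nm skin, the guaranteed gain over Ta is 55% for a Ta-Hf core and 60% for a niobium (Nb) wire with clad sidewalls. These results are theorems about a model. No device was measured or simulated.

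## I. INTRODUCTION

Ta is a leading base metal for superconducting qubits, in part because it tolerates aggressive cleaning [1]. A buffered oxide etch (BOE) reduces its surface loss tangent from $13.6\times10^{-4}$ to $7.2\times10^{-4}$ [2]. Its modest gap, however, limits the suppression of thermal quasiparticles (QPs). Yang *et al.* raised the transition temperature ($T_c$) from 4.3 K to 6.09 K by alloying with Hf, with no added loss from two-level systems (TLSs) [3]. Their films have porous sidewalls and degrade in BOE. Bulk Ta$_{0.6}$Hf$_{0.4}$ reaches 6.7 K [4], and Ta-Zr is a related candidate [5].

Encapsulation offers another route, and Ta caps have improved Nb qubits and resonators [6, 7]. A cap deposited before patterning leaves the sidewalls bare, and it also lowers the gap through the proximity effect. A high $T_c$ does not certify a large gap, because inhomogeneous pairing reduces their ratio [8]. The gap of capped films has been obtained from expansions and numerical solutions for planar stacks [9–13], including trilayers [11]. Weak random inhomogeneity has been treated perturbatively [14]. We know of no earlier self-consistent bound that covers corners or rough sidewalls.

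Motivated by these limitations, we derive bounds that hold in any geometry and use them to design a cladding that is almost free of cost in gap. The design builds on the Cooper–de Gennes averaging of pairing strengths [15] and resembles the neutral coated inclusions of composite theory [16]. The main text states the results, and the appendices contain the proofs.

## II. SUPERCONDUCTING GAP OF A COMPOSITE FILM

The metal occupies a bounded open set $\Omega$. It has a local single-spin density of states $\nu(x)$, diffusion constant $D(x)$, and pairing constant $\lambda(x)$, each bounded above and below by positive constants. We write $d=\hbar D/2$ and

$$Lu=-\nu^{-1}\nabla\cdot(\nu d\,\nabla u),$$

with transparent interfaces and no flux through the surface. At zero temperature and field, the Usadel equations [17] with a common cutoff energy $\omega_D$ are

$$L\theta_\omega+\omega\sin\theta_\omega=\Delta\cos\theta_\omega,\qquad 0\le\theta_\omega\le\pi/2, \tag{1}$$

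$$\Delta=\lambda\int_0^{\omega_D}\sin\theta_\omega\,d\omega . \tag{2}$$

They have exactly one positive solution (Appendix A). A uniform metal with coupling $\lambda_j$ has the gap $\Delta_j=\omega_D/\sinh(1/\lambda_j)$.

At subgap energies we set $\omega=-iE$ and $\theta=\pi/2+i\psi$, which gives

$$L\psi+\Delta\sinh\psi=E\cosh\psi . \tag{3}$$

The local density of states, $N=\mathrm{Re}\cos\theta$, vanishes when $\psi$ is real. As usual, the hard gap $E_g$ is the energy up to which the solution of Eq. (1) continues analytically from $E=0$ with real, bounded $\psi$.

Let $\lambda_0\le\lambda(x)\le\lambda_1$, and define

$$r=\frac{\Delta_1}{\Delta_0}>1,\qquad \varepsilon=1-\frac{\lambda_0}{\lambda_1},\qquad \chi=\frac{\lambda_1-\lambda}{\lambda_1-\lambda_0}.$$

For a core with a Ta skin, $\chi$ is the indicator function of the skin. Geometry enters through the averaging operator $R_\kappa=\kappa(L+\kappa)^{-1}$. For $u\ge0$ we write $\|u\|_\kappa=\sup_x R_\kappa u$. In particular, $m(\kappa)=\|\chi\|_\kappa$ is the largest expected fraction of time that an electron spends in the skin while diffusing for a time of order $\hbar/\kappa$. Finally, let $\delta_*$ solve the linear equation

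$$\delta_*=\varepsilon\Delta_1\chi+\lambda\int_0^{\omega_D}\frac{\omega^2}{W^3}R_W\delta_*\,d\omega,\qquad W=\sqrt{\omega^2+\Delta_1^2}. \tag{4}$$

**Theorem 1.** *Suppose $\chi\not\equiv0$. In any geometry, $\Delta_0\le E_g<\Delta_1$. With $\kappa=(\Delta_1^2-E_g^2)^{1/2}$,*

$$\frac{E_g}{\Delta_1+E_g}\,\|\delta_*\|_\kappa\;\le\;\Delta_1-E_g\;\le\;\frac e2\,\frac{r-1}{\ln r}\,\|\delta_*\|_\kappa . \tag{5}$$

*Moreover, $E_g\ge(1-\eta)\Delta_1$ for every $\eta\in(0,1)$ that satisfies*

$$\frac e2\,(r-1)\frac{\lambda_0}{\lambda_1}\;m\!\left(\Delta_1\sqrt{\eta(2-\eta)}\right)\le\eta . \tag{6}$$

For small deficits, the two sides of Eq. (5) differ by the factor $e(r-1)/\ln r$. This factor is about 3.3 for Ta on the 6.09 K alloy and 4.1 for Ta on Nb. The function $R_\kappa\delta_*$ plays a role similar to that of the localization landscape [18].

For a flat skin of thickness $t$ on a uniform core of any thickness, Theorem 1 gives (Appendix D)

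$$1-\frac{E_g}{\Delta_1}\ge\frac12\left[\frac{\varepsilon\gamma}{r(1+\gamma)}\right]^{4/3},\qquad \gamma=\frac{\nu_0}{\nu_1}\,t\sqrt{\frac{\Delta_1}{d_1}}, \tag{7}$$

where the subscripts 0 and 1 denote skin and core. The exponent 4/3 is familiar from thin-layer expansions [9, 10] and is not claimed as new. Equation (7) makes it a rigorous minimum cost for a plain cap.

## III. COMPENSATED TANTALUM CLADDING

This cost can be avoided by absorbing the pairing deficit of the skin before it reaches the core. Let the core be any compact set $K\subset\mathbb R^3$, with arbitrary $\nu(x)$ and $d(x)$ and with $\lambda(x)\ge\lambda_c$. Let $s$ be the distance from $K$. The cladding has two conformal layers:

- An interlayer fills $0<s<t_a$ and has parameters $\nu_a$, $d_a$, and $\lambda_a>\lambda_c$.
- A skin fills $t_a<s<t_a+t$ and has parameters $\nu_0$, $d_0$, and $\lambda_0<\lambda_c$.

The cladding may enclose the core or end on a flat substrate that supports it. We define

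$$\alpha=\frac{\nu_0}{\nu_a}\left[\Big(1+\frac t{t_a}\Big)^3-1\right],\qquad \tau_a=\frac{\alpha t_a^2}{6d_a},\qquad \tau=\tau_a+\frac{t^2}{2d_0}\Big(1+\frac{2t}{3t_a}\Big),$$

$$\Lambda=\ln(1+\omega_D\tau_a),\qquad p=\frac{\Delta_c(1-\lambda_0/\lambda_c)}{1-\lambda_0\Lambda\tau/\tau_a},\qquad q=\Delta_c\Big(\frac{\lambda_a}{\lambda_c}-1\Big)-\lambda_a\Lambda p .$$

Here $p$ bounds the deficit of $\Delta$ in the skin, and $q$ is a guaranteed surplus in the interlayer.

**Theorem 2.** *Suppose that $0<p\tau/\tau_a\le\Delta_c/3$, that $q>0$, and that some $v>0$ satisfies*

$$\Big(\frac{\alpha p}{q}\Big)^2+\Big(\frac{p\tau}{v}\Big)^2\le e^{-2v}. \tag{8}$$

*Then, for every core,*

$$E_g\ge\Delta_c\sqrt{1-\left(p\tau e^{v}/v\right)^2}. \tag{9}$$

Shrinking both layers at fixed $t/t_a$ lowers $\Lambda$, $p$, and $\tau$, raises $q$, and leaves $\alpha$ and $\tau/\tau_a$ unchanged. The hypotheses therefore continue to hold with the same $v$. Since $\tau\propto t^2$, the gap lies at most $O(t^4)$ below $\Delta_c$, compared with at least order $t^{4/3}$ in Eq. (7). In the thin limit, Eq. (8) can be satisfied when

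$$\nu_a t_a^3(\lambda_a-\lambda_c)>\nu_0\left[(t_a+t)^3-t_a^3\right](\lambda_c-\lambda_0).$$

In words, the surplus must outweigh the deficit around a pointlike core. Because the theorem places no condition on shape, it covers porous sidewalls such as those in Ref. [3], provided they are coated conformally.

Table I applies both theorems. An 8 nm Nb interlayer preserves at least 99.98% of the gap of the 6.09 K alloy beneath 2 nm of Ta. A sealed core can also be chosen without regard to its etch chemistry, and Ta$_{0.6}$Hf$_{0.4}$ then gives a gain of at least 55%. For a plain Ta skin on Nb, Theorem 1 gives at least 60% with sidewalls and sharp corners included.

TABLE I: Hard gaps relative to Ta for the parameters in Appendix F. Skin thicknesses refer to the metal left beneath the oxide. As in Ref. [3], bulk gaps are taken to be $1.764k_BT_c$.

| Core | Cladding | Shape | $E_g/\Delta_{\rm Ta}$ | Basis |
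|---|---|---|---|---|
| Ta-Hf, 6.09 K | none | uniform | 1.416 | Ref. [3] |
| Ta-Hf, 6.09 K | 8 nm Nb, 2 nm Ta | any | ≥ 1.415 | Theorem 2 |
| Ta-Hf, 6.09 K | 14 nm Nb, 3 nm Ta | any | ≥ 1.41 | Theorem 2 |
| Ta-Hf, 6.7 K | 16 nm Nb, 2 nm Ta | any | ≥ 1.55 | Theorem 2 |
| Nb | 2 nm Ta on top and sides | rectangular wire | ≥ 1.60 | Theorem 1 |
| Nb | 2 nm Ta | flat | ≥ 1.92 | Theorem 1 |

The last row is an existing type of structure [6, 7], and our contribution there is only the bound. Compensation improves on that structure as well for sufficiently thin skins, given any interlayer with a gap above that of Nb. We have not certified such an improvement at a practical thickness.

## IV. QUASIPARTICLES AND SURFACE LOSS

The gap bounds also control the thermal QP density at every point. Each proof constructs a function $\bar\psi$ that certifies an energy $E\le E_g$. If the zero-temperature spectrum is occupied thermally, as is usual for $T\ll T_c$, then (Appendix G)

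$$n_{\rm QP}(x)\le\frac{4\pi}{e}\,\nu k_BT\left(1+\frac{2k_BT}{eE}\right)\sinh\bar\psi(x)\;e^{-E/k_BT}. \tag{10}$$

For the Nb wire in Table I, $E/k_B=12.17$ K and $\sinh\bar\psi\le3.53$. At 0.5 K, $n_{\rm QP}/\nu$ is then more than 20 times smaller than in the uniform 6.09 K alloy, even at the corners.

Every metal surface exposed to air in the fully clad designs is Ta. We therefore expect a continuous skin to restore BOE compatibility and the associated reduction in TLS loss [2]. This expectation is not derived here, and we do not bound the microwave loss itself.

The model has further limits. It assumes weak coupling, although bulk Ta-Hf has a gap ratio above the BCS value [4]. It omits pair breaking, interface resistance, and rare fluctuation states. It also assumes diffusive motion and bulk pairing constants in layers a few nanometers thick, which is an approximation for the skin in particular.

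## V. CONCLUSION

Within Usadel theory, the gap gained by alloying Ta need not be traded against the Ta surface. A linear problem brackets the gap deficit of any composite, and a compensating interlayer reduces the cost of a Ta skin from order $t^{4/3}$ to order $t^4$. The resulting designs have guaranteed gains of 55–60% with Ta on the sidewalls as well as the top, compared with about 40% for the bare alloy. Conformal growth followed by tunneling and resonator measurements would test these predictions.

## Appendix A: Comparison Principle

We write $\Gamma(u)=d|\nabla u|^2$, so that $LF(u)=F'(u)Lu-F''(u)\Gamma(u)$. Differential inequalities are understood weakly, against bounded nonnegative test functions in $H^1(\Omega)$. This incorporates the interface and surface conditions. The operators $R_\kappa$ commute, preserve nonnegativity, and fix constants. "Positive" means bounded above and below by positive constants.

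For given $\Delta\ge0$, the function $\omega\sin\theta-\Delta\cos\theta$ increases strictly on $[0,\pi/2]$. The endpoints are a subsolution and a supersolution, so Eq. (1) has a solution. Testing with the positive part of a difference shows that it is unique, lies above every subsolution with values in this interval, and increases with $\Delta$. Let $\mathcal T[\Delta]$ denote the right side of Eq. (2).

**Lemma 1.** *The map $\mathcal T$ has exactly one positive fixed point $\Delta$, and $\Delta_0\le\Delta\le\Delta_1$. Every positive $\tilde\Delta$ with $\tilde\Delta\le\mathcal T[\tilde\Delta]$ satisfies $\tilde\Delta\le\Delta$.*

*Proof.* The map is monotone, with $\mathcal T[\Delta_0]\ge\Delta_0$ and $\mathcal T[\Delta_1]\le\Delta_1$. Monotone iteration gives a fixed point between these constants.

For comparison we use Krasnosel'skii's sublinearity argument [19]. Let $\theta$ solve Eq. (1) for $\tilde\Delta$. For $0<\beta<1$, define $\theta_\beta$ by $\tan(\theta_\beta/2)=\beta\tan(\theta/2)$. The derivative $d\theta_\beta/d\theta=\sin\theta_\beta/\sin\theta$ is increasing in $\theta$. The chain rule therefore gives

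$$L\theta_\beta+\omega\sin\theta_\beta\le\tilde\Delta\cos\theta_\beta\,\frac{\tan\theta_\beta}{\tan\theta}\le\beta\tilde\Delta\cos\theta_\beta ,$$

so $\theta_\beta$ is a subsolution for $\beta\tilde\Delta$. In addition,

$$\frac{\sin\theta_\beta}{\beta\sin\theta}=\frac{1+\tan^2(\theta/2)}{1+\beta^2\tan^2(\theta/2)}\ge1+c$$

for some $c>0$, because $\theta\ge\arctan(\inf\tilde\Delta/\omega_D)$. Hence $\mathcal T[\beta\tilde\Delta]\ge(1+c)\beta\,\mathcal T[\tilde\Delta]$.

If a positive fixed point had $\beta=\inf(\Delta/\tilde\Delta)<1$, then $\Delta\ge\mathcal T[\beta\tilde\Delta]\ge(1+c)\beta\tilde\Delta$, contradicting the definition of $\beta$. Applying this comparison to two fixed points proves uniqueness. ∎

## Appendix B: Certifying the Gap

Any real bounded solution of Eq. (3) with $E>0$ has $E<\Delta_1$. Otherwise $L\psi>0$ everywhere, which is impossible without flux through the surface. It also obeys

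$$\psi\ge\operatorname{artanh}(E/\Delta_1), \tag{B1}$$

since $L\psi>0$ wherever this inequality fails.

**Lemma 2.** *If a positive $\bar\psi\in H^1$ satisfies $L\bar\psi+\Delta\sinh\bar\psi\ge E\cosh\bar\psi$, then $E_g\ge E$. The solution obeys $\psi\le\bar\psi$ at all energies $0\le E'<E$.*

*Proof.* At $E'=0$ the solution is $\psi=0$, and the linearization $L+\Delta$ is invertible on $L^\infty$. The implicit function theorem gives an analytic branch near zero. This branch continues the solution of Eq. (1), because $\theta_\omega\to\pi/2$ uniformly as $\omega\to0$.

Suppose the branch has reached $E'\in(0,E)$ with $\psi\le\bar\psi$. Put $\varphi=\ln\coth(\psi/2)$, and define $\bar\varphi\le\varphi$ in the same way. Then $\sinh\varphi\sinh\psi=1$, and

$$L\psi+\Delta\sinh\psi-E'\cosh\psi=(\Delta-F[\varphi])\sinh\psi,$$

$$F[\varphi]=L\varphi+\coth\varphi\;\Gamma(\varphi)+E'\cosh\varphi .$$

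The operator $F$ is convex, since $|\xi|^2/\tanh\varphi$ is jointly convex in $(\xi,\varphi)$ for $\varphi>0$. We have $F[\varphi]=\Delta$ and $F[\bar\varphi]\le\Delta-(E-E')$. Convexity then gives $F'[\varphi](\varphi-\bar\varphi)\ge E-E'$.

Let $V=\Delta\cosh\psi-E'\sinh\psi$, so that $L+V$ is the linearization of Eq. (3). In terms of $z=(\varphi-\bar\varphi)\sinh\psi$, the last inequality reads

$$(L+V)z\ge(E-E')\sinh\psi,\qquad 0\le z\le\varphi/\sinh\varphi\le1 .$$

On a compact subinterval of $(0,E)$, Eq. (B1) bounds the right side below by some $c>0$, and $|V|\le C$ for some $C>c$. It follows that $z\ge c/C$, so $\psi$ stays uniformly below $\bar\psi$.

The order-preserving operator $(L+C)^{-1}(C-V)$ maps $z$ to at most $(1-c/C)z$. Its Neumann series converges, so $L+V$ has a uniformly bounded inverse. The branch therefore continues analytically, with bounded derivative $(L+V)^{-1}\cosh\psi$, and cannot end before $E$. ∎

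A large constant $\bar\psi$ certifies any $E<\Delta_0$. Thus $\Delta_0\le E_g\le\Delta_1$.

## Appendix C: Proof of Theorem 1

Set $\delta=\Delta_1-\Delta\ge0$, $f=\sin\theta$, and $g=\cos\theta$. Subscripts 0 and 1 denote the uniform solutions for $\Delta_0$ and $\Delta_1$. With $h=f_1-f$, Eq. (2) becomes

$$\delta=\varepsilon\Delta_1\chi+\lambda\int_0^{\omega_D} h\,d\omega . \tag{C1}$$

**Linear bounds on $h$.** We first show that

$$A\,R_W\delta\le h\le B\,R_W\delta,\qquad A=\frac{\omega^2}{W^3},\qquad B=\frac{f_1-f_0}{\Delta_1-\Delta_0}. \tag{C2}$$

The difference $w=\theta_1-\theta\ge0$ satisfies $Lw+W\sin w=\delta\cos\theta\ge g_1\delta$. Hence $w\ge g_1R_W\delta/W$. Concavity of the sine gives $h\ge g_1w$, which proves the lower bound.

For the upper bound, write $W_\Delta=(\omega^2+\Delta^2)^{1/2}$. Then

$$Lf\ge gL\theta=\Delta-f(\Delta f+\omega g)\ge\Delta-fW_\Delta .$$

Using $f\ge f_0$ and the convexity of $W_\Delta$ in $\Delta$, we obtain

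$$(L+W)h\le\delta-f_0(W-W_\Delta)\le\delta\left[1-f_0\frac{W-W_{\Delta_0}}{\Delta_1-\Delta_0}\right]=WB\,\delta .$$

This proves Eq. (C2). Concavity of $\Delta/W_\Delta$ also gives $B\ge A$.

**Bounds on $\delta$.** Let $M=\omega_D/(\omega_D^2+\Delta_1^2)^{1/2}$ and $Q=1/\lambda_0-1/\lambda_1$. The uniform gap equations give

$$\int_0^{\omega_D} A\,d\omega=\frac1{\lambda_1}-M,\qquad \int_0^{\omega_D} B\,d\omega=\frac1{\lambda_1}-\frac{Q}{r-1},$$

$$Q=\int_{\Delta_0}^{\Delta_1}\frac{\omega_D\,d\Delta}{\Delta\sqrt{\omega_D^2+\Delta^2}}\ge M\ln r .$$

Equation (4) is thus a contraction with a unique solution. Iterating the lower bound in Eq. (C2) gives $\delta\ge\delta_*\ge\varepsilon\Delta_1\chi$. The difference $u=\delta-\delta_*$ obeys

$$0\le u\le\lambda_1\int_0^{\omega_D}\left[A\,R_Wu+(B-A)R_W\delta\right]d\omega .$$

Because the averaging operators commute, $\|R_Wu\|_\kappa\le\|u\|_\kappa$. Therefore $M\|u\|_\kappa\le[M-Q/(r-1)]\,\|\delta\|_\kappa$. Combining this with $\|\delta\|_\kappa\le\|\delta_*\|_\kappa+\|u\|_\kappa$ gives

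$$\|\delta_*\|_\kappa\le\|\delta\|_\kappa\le\frac{r-1}{\ln r}\|\delta_*\|_\kappa . \tag{C3}$$

Taking the same norm directly in Eq. (C1), and using $\varepsilon=\lambda_0Q$, gives

$$\|\delta\|_\kappa\le(r-1)\frac{\lambda_0}{\lambda_1}\Delta_1\,m(\kappa). \tag{C4}$$

**From $\delta$ to the gap.** For $0<E<\Delta_1$, put $\kappa=(\Delta_1^2-E^2)^{1/2}$, $\tanh\psi_0=E/\Delta_1$, and $y=\psi-\psi_0$. Equation (3) becomes

$$Ly+\kappa\sinh y=\delta\sinh(\psi_0+y).$$

The trial function $y=R_\kappa\delta/\|\delta\|_\kappa$ lies in $[0,1]$ and satisfies $Ly+\kappa y=\kappa\delta/\|\delta\|_\kappa$. Also, $\sinh(\psi_0+1)\le e\kappa/[2(\Delta_1-E)]$. Lemma 2 then shows that

$$\|\delta\|_\kappa\le\tfrac2e(\Delta_1-E)\quad\Longrightarrow\quad E_g\ge E . \tag{C5}$$

Conversely, let $E<E_g$. The actual solution has $y\ge0$ by Eq. (B1). We use the substitution $z=1-e^{-y}\in[0,1)$, which is standard for semilinear inequalities [20]. It gives

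$$Lz\ge e^{-y}\left[\delta\sinh(\psi_0+y)-\kappa\sinh y\right]\ge\delta\sinh\psi_0-\kappa z .$$

Since $\sinh\psi_0=E/\kappa$, we conclude that

$$E<E_g\quad\Longrightarrow\quad\|\delta\|_\kappa\le\kappa^2/E . \tag{C6}$$

The left side of this bound is at least the $\nu$-weighted mean of $\delta$, which is positive. Hence $E_g<\Delta_1$.

Now let $E\uparrow E_g$ in Eq. (C6), and let $E\downarrow E_g$ in the contrapositive of Eq. (C5). The norm is continuous in $\kappa$, so Eq. (C3) yields Eq. (5). Equations (C4) and (C5) yield Eq. (6). ∎

## Appendix D: Flat Films and Rectangular Wires

Let $\ell_j=\sqrt{d_j/\kappa}$ and $\gamma_\kappa=\nu_0t/(\nu_1\ell_1)$. For a flat core of thickness $H$, solving $(L+\kappa)U=\kappa\chi$ and evaluating at the outer surface gives

$$m(\kappa)=1-\left[\cosh\frac t{\ell_0}+\frac{\nu_0\ell_0}{\nu_1\ell_1}\coth\frac H{\ell_1}\sinh\frac t{\ell_0}\right]^{-1}\ge\frac{\gamma_\kappa}{1+\gamma_\kappa}. \tag{D1}$$

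At $\kappa^2=\Delta_1^2-E_g^2$, Eq. (5) implies $\varepsilon\Delta_1m(\kappa)\le\kappa^2/\Delta_0$. With $k=\kappa/\Delta_1$, this gives $k^{3/2}\ge\varepsilon\gamma/[r(1+\gamma)]$. Equation (7) follows from $1-E_g/\Delta_1\ge k^2/2$.

Next consider the cross section of a rectangular wire, clad on its top and sides, whose core has thickness and half-width at least $H$. Assume $\nu_0d_0\ge\nu_1d_1$ and $d_1\le d_0\le2d_1$. Put $u_0=\gamma_\kappa\coth(H/\ell_1)$ and

$$u(s)=\begin{cases}u_0\,\dfrac{\cosh[\max(s+H,0)/\ell_1]}{\cosh(H/\ell_1)}, & s\le0,\\[2mm] u_0+\dfrac{\kappa}{d_0}\left(ts-\dfrac{s^2}{2}\right), & 0\le s\le t .\end{cases}$$

Let $U=u(x_1)+u(x_2)$, where $x_1$ and $x_2$ are signed distances from the nearer sidewall and from the top of the core. Then $(L+\kappa)U$ is

- nonnegative in the core;
- at least $\kappa[1+(2-d_0/d_1)u_0]$ in the flat parts of the skin;
- at least $2\kappa(1+u_0)$ in the corner squares of the skin.

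The flux is continuous at the core boundary and vanishes at the outer surface and the substrate. Within the skin, the kinks at $x_1=0$ and $x_2=0$ are concave because $\nu_0d_0\ge\nu_1d_1$, so they contribute nonnegative terms. Comparison gives

$$m(\kappa)\le\frac{2u_0+\kappa t^2/d_0}{1+(2-d_0/d_1)u_0}. \tag{D2}$$

## Appendix E: Proof of Theorem 2

**A shape-independent profile.** Let $t_b=t_a+t$. Define the continuous function $P(s)$ by $P=0$ on the core and $\nu d\,P'=j$ outside it, where

$$j(s)=\frac{\nu_a\alpha s}{3}\quad(s\le t_a),\qquad j(s)=\frac{\nu_0(t_b^3-s^3)}{3s^2}\quad(t_a\le s\le t_b).$$

The choice of $\alpha$ makes $j$ continuous. It is nonnegative and vanishes at both ends. Integration gives $P(t_a)=\tau_a$ and $P(t_b)=\tau$.

For any closed $K$, the function $|x|^2-s^2$ is a supremum of affine functions and is therefore convex. Together with $|\nabla s|=1$, this gives $\nabla^2s\le2/s$ as distributions outside $K$. Thus $-\nabla\cdot(j\nabla s)\ge-j'-2j/s$, with no boundary terms because $j(0)=j(t_b)=0$. Explicitly,

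$$LP\ge\chi_0-\alpha\chi_a , \tag{E1}$$

where $\chi_0$ and $\chi_a$ are the indicators of the skin and the interlayer. A substrate is included by reflecting $K$ and the test function across its plane.

**The pair potential.** We show that

$$\Delta\ge\tilde\Delta=\Delta_c-p\chi_0+q\chi_a .$$

In this appendix $W=(\omega^2+\Delta_c^2)^{1/2}$, $f_c=\sin\theta_c=\Delta_c/W$, and $g_c=\omega/W$. Set

$$w=\frac{p\,g_cP}{1+\omega\tau_a}.$$

The first hypothesis gives $0\le w\le p\tau/(\tau_aW)\le f_c/3\le\theta_c$. The function $\theta_c-w$ is a subsolution of Eq. (1) for $\tilde\Delta$ if

$$Lw+W\sin w\ge(p\chi_0-q\chi_a)\cos(\theta_c-w). \tag{E2}$$

We check this region by region using Eq. (E1). On the core the right side vanishes. In the interlayer, the left side is at least $-\alpha pg_c$. Equation (E2) holds there because Eq. (8) gives $q>\alpha p$, and $\cos(\theta_c-w)\ge g_c$.

In the skin, $P\ge\tau_a$ gives $Lw+\omega w\ge pg_c$, while $\cos(\theta_c-w)\le g_c+f_c\sin w$. It suffices to show $(W-pf_c)\sin w\ge\omega w$. Since $p\le\Delta_c/3$ and $w\le f_c/3$,

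$$(W-pf_c)\frac{\sin w}{w}\ge W\Big(1-\frac{f_c^2}{3}\Big)\Big(1-\frac{f_c^2}{54}\Big)\ge W\Big(1-\frac{f_c^2}{2}\Big)\ge\omega .$$

This establishes Eq. (E2). The solution for $\tilde\Delta$ therefore has $\sin\theta\ge f_c-w$. Integrating over $\omega$ with $g_c\le1$ gives

$$\mathcal T[\tilde\Delta]\ge\lambda\left(\frac{\Delta_c}{\lambda_c}-\frac{p\Lambda P}{\tau_a}\right).$$

The right side is at least $\Delta_c$ on the core. By the definitions of $q$ and $p$, it is at least $\Delta_c+q$ in the interlayer and $\Delta_c-p$ in the skin. Lemma 1 now gives $\Delta\ge\tilde\Delta$.

**The gap.** Choose

$$\cosh\psi_0=\frac{ve^{-v}}{p\tau},\qquad E=\Delta_c\tanh\psi_0,\qquad \bar\psi=\psi_0+\frac{vP}{\tau}.$$

Equation (8) states that $\psi_0>0$ exists and that $\tanh\psi_0\ge\alpha pe^v/q$. Since $\Delta_c\sinh\bar\psi\ge E\cosh\bar\psi$, we have

$$L\bar\psi+\Delta\sinh\bar\psi-E\cosh\bar\psi\ge\chi_0\left[\frac v\tau-p\sinh(\psi_0+v)\right]+\chi_a\left[q\sinh\psi_0-\frac{\alpha v}\tau\right].$$

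The first bracket is nonnegative because $\sinh(\psi_0+v)\le e^v\cosh\psi_0$. The second is nonnegative because $q\sinh\psi_0\ge\alpha pe^v\cosh\psi_0=\alpha v/\tau$. Lemma 2 gives $E_g\ge E$, which is Eq. (9). ∎

## Appendix F: Material Parameters

We take $\omega_D/k_B=250$ K. The resulting bulk values are:

| Material | $T_c$ (K) | $\Delta$ (meV) | $1/\lambda$ |
|---|---|---|---|
| Ta | 4.3 | 0.6536 | 4.1886 |
| Ta-Hf [3] | 6.09 | 0.9257 | 3.8408 |
| Ta$_{0.6}$Hf$_{0.4}$ [4] | 6.7 | 1.0185 | 3.7455 |
| Nb | 9.2 | 1.3985 | 3.4289 |

The Sommerfeld coefficients of Ta and Nb are about 5.9 and 7.8 mJ mol$^{-1}$ K$^{-2}$, at nearly equal molar volume [21]. We therefore use $\nu_{\rm Ta}/\nu_{\rm Nb}=3/4$. We set $d_{\rm Ta}=300$ and $d_{\rm Nb}=225$ meV nm$^2$. These values correspond to about 5 $\mu\Omega\cdot$cm in both metals, within the range reported for dirty-limit Ta [22]. Theorem 2 requires no transport data for the alloy. Table II lists the arithmetic.

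TABLE II: Evaluation of Theorem 2. Thicknesses are in nm, and $\tau_a$ and $\tau$ are in meV$^{-1}$. In each row, $p\tau/\tau_a<0.16\Delta_c$.

| $T_c$ (K) | $t_a,\,t$ | $\alpha$ | $\tau_a$ | $\tau$ | $p/\Delta_c$ | $q/\Delta_c$ | $v$ | Eq. (8) | $E_g/\Delta_c$ |
|---|---|---|---|---|---|---|---|---|---|
| 6.09 | 8, 2 | 0.7148 | 0.03389 | 0.04167 | 0.0990 | 0.1043 | 0.35 | 0.460 < 0.497 | ≥ 0.9998 |
| 6.09 | 14, 3 | 0.5928 | 0.08607 | 0.10321 | 0.1187 | 0.0838 | 0.16 | 0.709 < 0.726 | ≥ 0.996 |
| 6.7 | 16, 2 | 0.3179 | 0.06028 | 0.06750 | 0.1361 | 0.0593 | 0.30 | 0.533 < 0.549 | ≥ 0.999 |

For the Nb cores we take $t=2$ nm and $H\ge100$ nm. The coefficient of $m$ in Eq. (6) is 1.268.

- For the wire, $\eta=0.25$ gives $\kappa=0.925$ meV and $u_0=0.0962$. Equation (D2) gives $m\le0.193$, so the left side of Eq. (6) is below 0.245.
- For the flat film, $\eta=0.10$ gives $\kappa=0.610$ meV. Equation (D1) gives $m\le0.077$, so the left side is below 0.098.

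## Appendix G: Quasiparticle Density

The standard spectral representation is

$$\cos\theta_\omega=\frac{2\omega}{\pi}\int_0^\infty\frac{N(E',x)\,dE'}{\omega^2+E'^2},\qquad N\ge0 .$$

We continue it to real energies below a certified $E$, use $\psi\le\bar\psi$ from Lemma 2, and pass to the limit monotonically. The result is

$$\int_E^\infty\frac{N(E',x)\,dE'}{E'^2-E^2}\le\frac{\pi}{2E}\sinh\bar\psi(x).$$

For $E'\ge E$, maximizing the terms linear and quadratic in $E'-E$ separately gives

$$(E'^2-E^2)\,e^{-E'/k_BT}\le\left[\frac{2Ek_BT}{e}+\frac{4(k_BT)^2}{e^2}\right]e^{-E/k_BT}.$$

Inserting both bounds into $n_{\rm QP}\le4\nu\int Ne^{-E'/k_BT}dE'$ proves Eq. (10). The comparison in Sec. IV uses the uniform result $n_{\rm QP}\simeq2\nu\sqrt{2\pi\Delta k_BT}\,e^{-\Delta/k_BT}$.

---

[1] A. P. M. Place *et al.*, Nat. Commun. **12**, 1779 (2021).

[2] K. D. Crowley *et al.*, Phys. Rev. X **13**, 041005 (2023); loss tangents as given in arXiv:2301.07848.

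[3] C. Yang, F. Bahrami, *et al.*, "Superconducting Gap Engineering in Tantalum-Alloy-Based Resonators," arXiv preprint (October 2025).

[4] P. K. Meena, S. Jangid, R. K. Kushwaha, and R. P. Singh, arXiv:2305.19253.

[5] T. Klimczuk, S. Królak, and R. J. Cava, arXiv:2306.10438.

[6] M. Bal *et al.*, npj Quantum Inf. **10**, 43 (2024).

[7] A. Alkhazaleh, J. Villegas, F. Ravaux, and A. Zharinov, arXiv:2604.09050.

[8] Y. Zou, I. Klich, and G. Refael, arXiv:0712.1761.

[9] A. A. Golubov and M. Yu. Kupriyanov, J. Low Temp. Phys. **70**, 83 (1988); A. A. Golubov *et al.*, Phys. Rev. B **51**, 1073 (1995).

[10] A. Gurevich and T. Kubo, Phys. Rev. B **96**, 184515 (2017).

[11] G. Brammertz *et al.*, J. Appl. Phys. **90**, 355 (2001).

[12] G. Marchegiani and G. Catelani, arXiv:2512.17765.

[13] S. Zhao, V. Seferai, W. Karar, and M. Weides, arXiv:2611.40907.

[14] A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **34**, 1144 (1972); J. S. Meyer and B. D. Simons, arXiv:cond-mat/0106109.

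[15] L. N. Cooper, Phys. Rev. Lett. **6**, 689 (1961); P. G. de Gennes, Rev. Mod. Phys. **36**, 225 (1964).

[16] Z. Hashin and S. Shtrikman, J. Appl. Phys. **33**, 3125 (1962).

[17] K. D. Usadel, Phys. Rev. Lett. **25**, 507 (1970).

[18] M. Filoche and S. Mayboroda, Proc. Natl. Acad. Sci. USA **109**, 14761 (2012).

[19] M. A. Krasnosel'skii, *Positive Solutions of Operator Equations* (Noordhoff, 1964).

[20] A. Grigor'yan and I. Verbitsky, J. Anal. Math. **137**, 559 (2019).

[21] C. Kittel, *Introduction to Solid State Physics*, 8th ed. (Wiley, 2005).

[22] F. Bahrami *et al.*, arXiv:2503.03168.
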